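# Liouville correlation functions are real analytic in the coupling constant, the insertions and the metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kupiainen, Rhodes and Vargas proved that Liouville correlation functions on the sphere are $C^2$ in the insertion points and satisfy the first two Ward identities. Smoothness and Ward identities of all orders were proved later. We show that, on every closed oriented surface and in the whole extended Seiberg range, the correlation functions are jointly real analytic in the coupling constant $\gamma\in(0,2)$, the weights, the insertion points and the metric. In particular, the expansion in stress-energy insertions converges. This follows from a general theorem: moments of two-dimensional Gaussian multiplicative chaos depend holomorphically on the covariance kernel.

## 1. Introduction

### 1.1 Setting

Let $\Sigma$ be a closed connected oriented surface with a smooth metric $g$, area $v_g$, scalar curvature $R_g$ and Laplacian $\Delta_g\ge0$. Let $G_g=-\log d_g+O(1)$ be the mean-zero Green function, and put
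$$W_g(x)=\lim_{y\to x}\big(G_g(x,y)+\log d_g(x,y)\big),\qquad U_g(x)=\frac1{4\pi}\int G_g(x,y)R_g(y)\,dv_g(y).$$
For a centred Gaussian field $Y$ with covariance kernel $\Theta$, write $M_\Theta(f)=\int f\,e^{Y-\frac12\mathbb EY^2}dv_g$ for its Gaussian multiplicative chaos.

Fix $\mu>0$. Let $\gamma\in(0,2)$, let $z_1,\dots,z_N$ be distinct points with real weights $\alpha_a$, and set
$$Q=\frac\gamma2+\frac2\gamma,\qquad s=\frac{\sum_a\alpha_a-Q\chi(\Sigma)}{\gamma},\qquad p_*=\min\Big(\frac4{\gamma^2},\ \min_a\frac{2(Q-\alpha_a)}\gamma\Big).$$
The Liouville correlation function of [DKRV, GRV] is $\langle\prod_aV_{\alpha_a}(z_a)\rangle_g=\Gamma(s)\,\mathcal C_g(\gamma,\alpha,z)$, where
$$\mathcal C_g=\gamma^{-1}\mu^{-s}\Big(\frac{\det'\Delta_g}{v_g(\Sigma)}\Big)^{-1/2}e^{\mathcal E}\;\mathbb E\Big[M_{\gamma^2G_g}\Big(e^{\gamma\sum_a\alpha_aG_g(\cdot,z_a)-\gamma QU_g+\frac{\gamma^2}2W_g}\Big)^{-s}\Big]\tag{1}$$
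and
$$\mathcal E=\sum_{a<b}\alpha_a\alpha_bG_g(z_a,z_b)+\sum_a\Big(\frac{\alpha_a^2}2W_g(z_a)-Q\alpha_aU_g(z_a)\Big)+\frac{Q^2}{8\pi}\int U_gR_g\,dv_g .$$
The *Seiberg bounds* are $\alpha_a<Q$ and $s>0$. Formula (1) is finite and positive on the larger *extended Seiberg range*
$$\mathcal A=\{(\gamma,\alpha):\ 0<\gamma<2,\ \alpha_a<Q\text{ for all }a,\ s>-p_*\}.$$
On the round sphere, the normalisation of [KRV1] differs from this one by an explicit positive real analytic factor.

### 1.2 Previous results

- **Regularity and Ward identities.** Kupiainen, Rhodes and Vargas [KRV1] proved $C^2$ regularity in $z$ on the sphere, the Ward identities with one and two stress-energy insertions, and the level-two BPZ equations. Oikarinen [O1] proved $C^\infty$ regularity. Smoothness in the metric and Ward identities of all orders are due to Kupiainen and Oikarinen [KO] on the sphere and to Oikarinen [O2] in higher genus. Wu and Xu [WX] gave another proof of smoothness in $z$. These results assume the Seiberg bounds.
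- **BPZ equations.** After work of Zhu [Z], the equations of all levels on the sphere were obtained by Wu and Xu [WX] from the null-vector relations of Baverez and Wu [BW].
- **Analyticity at fixed $\gamma$.** Analyticity in $\alpha$ is known [KRV2, H]. The bootstrap formula [GKRV, BGKRX] expresses correlation functions through holomorphic conformal blocks, provided each piece of a pants decomposition satisfies its own Seiberg bound. For such weights and fixed $\gamma$, we regard analyticity in the points and moduli as known. On the sphere with $N\ge4$, this hypothesis requires two disjoint pairs with $\alpha_a+\alpha_b>Q$.
- **Analyticity in $\gamma$.** This is known where there is a closed formula, such as the DOZZ formula [KRV2]. In general it is described as an open problem in [Z, §1]. The chaos itself is almost surely analytic in $\gamma$ (see [Je] and its references). That fact does not control the moment in (1), because for complex $\gamma$ the mass is no longer positive.

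### 1.3 New results

A family of metrics $g_t$, with $t$ in an open subset of $\mathbb R^d$, is *analytic* if locally in $t$ it extends to complex $t$ as a tensor that is smooth in $(t,x)$ and holomorphic in $t$. The conformal class may vary.

**Theorem 1.** *Let $g_t$ be an analytic family of metrics on $\Sigma$.*

*(a) For fixed distinct points $z_a$, the function $\mathcal C_{g_t}(\gamma,\alpha,z)$ is jointly real analytic in $(\gamma,\alpha)\in\mathcal A$ and $t$.*

*(b) Suppose also that $g_t(x)$ is real analytic in $(t,x)$ in local coordinates around the points $z_a$. Then, in these coordinates, $\mathcal C_{g_t}(\gamma,\alpha,z)$ is jointly real analytic in $(\gamma,\alpha,t,z)$.*

*In particular, the correlation functions of [KRV1], divided by $\Gamma(s)$, are real analytic on $\mathcal A\times\{z\in\mathbb C^N:z_a\ne z_b\text{ for }a\ne b\}$.*

Let $f$ be a smooth symmetric tensor and $g_t^{-1}=g^{-1}+tf$. As in [KO, O2], the stress-energy insertions smeared with $f$, contact terms included, are
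$$\Big\langle T(f)^k\prod V\Big\rangle_g=(4\pi)^k\,\partial_t^k\big|_{t=0}\Big\langle\prod V\Big\rangle_{g_t}.$$

**Corollary 2.** *(i) Let $(\gamma,\alpha)\in\mathcal A$ with $s\notin\{0,-1,\dots\}$. Then $|\langle T(f)^k\prod V\rangle_g|\le C^{k+1}k!$ for all $k$, and for small $t$*
$$\Big\langle\prod V\Big\rangle_{g_t}=\sum_{k\ge0}\frac{(t/4\pi)^k}{k!}\Big\langle T(f)^k\prod V\Big\rangle_g .$$
*(ii) On the sphere, the Ward identities of [KO] and the BPZ equations of [KRV1, WX] hold for $\langle\prod V\rangle/\Gamma(s)$ throughout the extended Seiberg range.*

Both follow from a theorem about chaos. Write $|x-y|$ for the distance of any fixed smooth metric. Let $\mathcal K$ be the Banach space of complex kernels $K(x,y)$ that are $C^{12}$ off the diagonal and satisfy, for some (necessarily unique) $\tau\in\mathbb C$,
$$\|K\|:=|\tau|+\sup\big|K(x,y)+\tau\log|x-y|\big|+\max_{1\le k\le12}\sup|x-y|^k|\nabla^kK|<\infty .$$
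The subspace $\mathcal B=\{\tau=0\}$ is a Banach algebra, up to an equivalent norm.

**Theorem 3.** *Fix $g$, $\gamma\in(0,2)$, distinct points $z_1,\dots,z_N$ with $N\ge1$, weights $\alpha_a<Q$ and a real number $s_0>-p_*$. Let $w$ be measurable and comparable to $\prod_a|x-z_a|^{-\gamma\alpha_a}$, and put $\Theta_0=\gamma^2(G_g+1)$. There are $\delta>0$ and a bounded holomorphic function $\Phi$ on*
$$\{(K,H_1,\dots,H_N,s)\in\mathcal K^{N+1}\times\mathbb C:\ \|K\|,\ \|H_a\|,\ |s-s_0|<\delta\}$$
*with the following property. If $K,H_a,s$ are real and $K$ is symmetric, then $\Theta_0+K$ is a covariance and*
$$\Phi(K,H,s)=\mathbb E\big[M_{\Theta_0+K}(we^h)^{-s}\big],\qquad h=\sum_aH_a(\cdot,z_a).$$

We do not treat $\gamma=2$, and our radii of convergence are not explicit.

### 1.4 Method

Differentiating $k$ times in the covariance under the expectation produces factors $(2k)!$, whereas analyticity needs $k!$. Gaussian integration by parts gives $k!$, but with a constant that diverges when all scales are included.

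We combine the two. The perturbation is split into pieces attached to dyadic cells. We differentiate directly on a disjoint family of cells and integrate by parts on the others. What remains is controlled by the *collision tree* of $2k$ points sampled from the chaos. The main estimate, Proposition 4, says that the size of this tree has an exponential tail.

The operator that differentiates in the covariance is the one in Kahane's interpolation; compare also Ostrovsky's intermittency differentiation [Os]. The expansion is in the spirit of the phase-cell expansions of constructive field theory. We also borrow Gonzalez's farthest-first ordering and the light-child idea of Sleator and Tarjan.

## 2. Preliminaries

In Sections 2–4 the data of Theorem 3 are fixed, and constants $C,c>0$ may depend on them. Put $Z=\{z_1,\dots,z_N\}$. Distances, balls and gradients refer to a constant-curvature metric conformal to $g$.

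**Cells.** Write $\Sigma$ as a finite union of bi-Lipschitz images of a square with disjoint interiors, and subdivide dyadically. This gives nested Borel partitions of $\Sigma$ into *cells*, each with four children. A cell $I$ of generation $n\ge0$ has *size* $r_I=2^{-n}$ and a centre $x_I$. After rescaling the distance, $\operatorname{diam}\Sigma<1$ and
$$B(x_I,c_0r_I)\subset I\subset B(x_I,r_I).$$
Hence at most $C(1+R)^2$ cells of size $r$ meet a ball of radius $Rr$.

Given finitely many cells with a ball attached to each, *greedy selection* goes through them from smallest to largest. It keeps a cell if its ball is disjoint from the balls already kept.

**Discs.** Fix a small $r_0\in(0,1)$, below the injectivity radius, and assume $c_0\le r_0$. A *disc* is a ball $D=B(x,r)$ with $r\le r_0$. It is the image of the unit disc under a conformal map that preserves concentric circles and has derivative of modulus in $[r/2,2r]$. Let $D^\circ\supset B(x,r/4)$ be the image of $\{|\zeta|<1/2\}$. We write $f(\partial D)$ for the average of $f$ over $\partial D$.

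**The field.** Let $Y$ have covariance $\Theta_0$. Its Cameron–Martin space is $H^1(\Sigma)$, with
$$\langle f,f'\rangle_{\rm CM}=\gamma^{-2}\Big(\frac1{2\pi}\int\nabla f\cdot\nabla f'+\Pi f\;\Pi f'\Big),$$
where $\Pi$ is the $v_g$-mean. Let $M_0$ be the chaos measure of $Y$, and put $M=wM_0$ and $m=M/M(\Sigma)$.

We use standard Gaussian tools [Ja], the Markov property of the free field, and the following four facts.

**(F1)** [RV, §2] For $0<p<4/\gamma^2$, we have $\mathbb EM_0(B(x,r))^p\le Cr^{\gamma Qp-\gamma^2p^2/2}$. The mass of a ball has all negative moments.

**(F2)** (Kahane's inequality, [RV, §2].) Let $\Theta\le\Theta'+A$ and $f\ge0$. If $p\ge1$, then $\mathbb EM_\Theta(f)^p\le C_{A,p}\mathbb EM_{\Theta'}(f)^p$. If $0<p\le1$, then $\mathbb EM_{\Theta'}(f)^p\le C_{A,p}\mathbb EM_\Theta(f)^p$.

**(F3)** (Shamov [Sh].) Subcritical chaos is unique, and its law depends only on the covariance. Suppose that jointly Gaussian fields satisfy $Y_n(\phi)\to Y_\infty(\phi)$ in $L^2$ for all $\phi\in L^2(\Sigma)$, that their kernels converge in measure, and that the total masses of their chaos measures are uniformly integrable. Then the chaos of $Y_\infty$ exists, and the chaos integrals of any bounded function converge to it in $L^1$.

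**(F4)** [DS, Lemma 4.5] Let $\eta$ be the mass of $\{|\zeta|<1/2\}$ for the $\gamma$-Liouville measure of the zero-boundary free field in the unit disc. Then $\mathbb P(\eta<e^{-u})\le e^{-cu^2}$ for large $u$. Hence $\|\eta^{-1}\|_q\le e^{Cq}$ for $q\ge1$. As in (F1), $\eta\in L^p$ for $p<4/\gamma^2$.

Summing (F1) over dyadic annuli around $Z$ gives
$$\mathbb EM(\Sigma)^p<\infty\quad(p<p_*),\qquad \mathbb EM(B(Z,2^{-d}))^p\le C_pe^{-c_pd}\quad(0<p<p_*).\tag{2}$$
Since $m(\cdot)\le m(\cdot)^p$ for $p\le1$, the Cauchy–Schwarz inequality then gives
$$\mathbb E\,m(B(Z,2^{-d}))\le Ce^{-cd}.\tag{3}$$

## 3. The collision tree

Given $Y$, sample $n\ge1$ independent points from $m$. Let $\mathcal T_n$ be the set of cells $I$ such that $B(x_I,12r_I)$ contains either two sample points, or a sample point and a point of $Z$. The parent of a cell of $\mathcal T_n$ is again in $\mathcal T_n$.

**Proposition 4.** *There are $C,c>0$ such that $\mathbb P(|\mathcal T_n|\ge\ell)\le C^ne^{-c\ell}$ for all $n,\ell\ge1$.*

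### 3.1 Two lemmas

For a disc $D$ of radius $r$, define the normalised mass
$$\widehat M(D)=r^{-\gamma Q}e^{-Y(\partial D)}M_0(D^\circ).$$

**Lemma 5.** *Let $D_1,\dots,D_j$ be disjoint discs, $1\le p<4/\gamma^2$ and $q\ge1$. Then*
$$\Big\|\prod_i\widehat M(D_i)\Big\|_p\le C_p^{\,j},\qquad\Big\|\prod_i\widehat M(D_i)^{-1}\Big\|_q\le e^{Cqj}.$$

*Proof.* By the Markov property, $Y=\sum_iY_i+\varphi$. Here the $Y_i/\gamma$ are independent zero-boundary free fields in the $D_i$, and $\varphi$ is harmonic in each $D_i$ with value $Y(\partial D_i)$ at the centre. Put $\omega_i=\sup_{D_i^\circ}|\varphi-Y(\partial D_i)|$.

The measure $M_0$ is comparable to $\lim_{\varepsilon\to0}\varepsilon^{\gamma^2/2}e^{Y(\partial B(x,\varepsilon))}dv_g$. Under a conformal change of coordinate $\psi$, such a measure acquires the factor $|\psi'|^{\gamma Q}$ [DS, Proposition 2.1]. Therefore
$$\big|\log\big(\widehat M(D_i)/\eta_i\big)\big|\le C+\omega_i,$$
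where the $\eta_i$ are independent copies of $\eta$.

In the unit-disc coordinate of $D_i$, the covariance of $Y$ is $-\gamma^2\log|\zeta-\zeta'|+\text{const}+O(1)$. So $\varphi(\zeta)-\varphi(0)$ has bounded variance for $|\zeta|\le3/4$, and the mean value property gives $\mathbb E\omega_i\le C$.

If $Y$ is replaced by $f\in H^1$, then $\omega_i\le C\|\nabla f\|_{L^2(D_i)}$, because harmonic extension minimises energy. By disjointness, $\sum_i\omega_i\le C\sqrt j\,\|f\|_{\rm CM}$. Thus $\sum_i\omega_i$ is a supremum of centred Gaussian variables of variance at most $Cj$, and its mean is at most $Cj$. Gaussian concentration gives $\|e^{\sum\omega_i}\|_q\le e^{Cqj}$. Conclude with Hölder's inequality and (F4). ∎

**Lemma 6.** *Let $A_1,\dots,A_j$ be distinct cells. One can choose a child $A_i'$ of each $A_i$ and partition $\{1,\dots,j\}$ into classes $\mathcal I_u$, $u\ge0$, so that $|\mathcal I_u|\le2^{1-u}j$ and the cells $A_i'$, $i\in\mathcal I_u$, are disjoint.*

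*Proof.* For a cell $J$, let $n(J)=\#\{l:A_l\subset J\}$. Let $A_i'$ be a child of $A_i$ minimising $n$, and put $n_i=1+n(A_i')$. The $A_i'$ are distinct.

If $A_l'\subsetneq A_i'$, then $A_l\subset A_i'$. Hence $n(A_i')\ge n(A_l)\ge1+4n(A_l')$, and so $n_i\ge2n_l$. It follows that the cells of the class $\mathcal I_u=\{i:2^u\le n_i<2^{u+1}\}$ are disjoint. Consequently $2^u|\mathcal I_u|\le\sum_{i\in\mathcal I_u}n_i\le2j$. ∎

### 3.2 A moment bound for separated cells

Fix $\Lambda=\max(200,50/r_0)$. Call a sequence of cells $I_1,\dots,I_j$, with centres $y_i$ and sizes $r_i$, *admissible* if:

- the balls $B(y_i,\Lambda r_i)$ are disjoint and do not meet $Z$;
- among $y_i,\dots,y_j$, the point $y_i$ maximises the distance to $Z\cup\{y_1,\dots,y_{i-1}\}$.

Let $R_i$ be this maximal distance. Then $R_1\ge R_2\ge\cdots$ and $R_i\ge\Lambda r_i$. Also $|y_i-y_l|\ge R_l$ for $i<l$.

Let $\rho_i\ge r_i$ be the largest power of $2$ not exceeding $R_i/\Lambda$, and let $A_i\supset I_i$ be the cell of size $\rho_i$. Put
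$$L_i=\log_2(\rho_i/r_i),\qquad L=\sum_iL_i,\qquad B_i=B(y_i,12r_i).$$
The $A_i$ are distinct: if $A_i=A_l$ with $i<l$, then $|y_i-y_l|<2\rho_l<R_l$.

**Lemma 7.** *For every admissible sequence,* $\ \mathbb E\prod_i\big(j\,m(B_i)\big)^2\le C^j\,2^{-(2+c)L}$.

*Proof.* Apply Lemma 6 to the $A_i$, and consider the discs
$$D_i=B(y_i,50r_i),\qquad D_i'=B(y_i,50\rho_i),\qquad E_i=B(x_{A_i'},c_0\rho_i/2)\subset A_i' .$$
The $D_i$ are disjoint and $B_i\subset D_i^\circ$. Both $D_i$ and $E_i$ lie in $D_i'\subset B(y_i,R_i/4)$. On this ball $w$ varies by a bounded factor, because $\operatorname{dist}(y_i,Z)\ge R_i$.

*Step 1: a pathwise bound.* Let $u(i)$ be the class of $i$. Disjointness within each class gives $M(\Sigma)\ge\sum_i2^{-u(i)-1}M(E_i^\circ)$. Also $\sum_i(u(i)+1)\le Cj$. By the arithmetic–geometric mean inequality,
$$(M(\Sigma)/j)^j\ge C^{-j}\prod_iM(E_i^\circ).$$
Hence
$$\prod_ij\,m(B_i)\le C^j\prod_i\frac{M_0(D_i^\circ)}{M_0(E_i^\circ)}\le C^j\,2^{-\gamma QL}\,\mathcal U\,\mathcal V\,e^{\Xi+\Xi'},\tag{4}$$
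where
$$\mathcal U=\prod_i\widehat M(D_i),\qquad\mathcal V=\prod_i\widehat M(E_i)^{-1},$$
$$\Xi=\sum_i\big(Y(\partial D_i)-Y(\partial D_i')\big),\qquad\Xi'=\sum_i\big(Y(\partial D_i')-Y(\partial E_i)\big).$$

*Step 2: $\|\mathcal Ve^{\Xi'}\|_q\le C_q^{\,j}$ for every $q\ge1$.* Use Hölder's inequality with exponent $q(u+1)(u+2)$ for the class $\mathcal I_u$, and then Lemma 5. This gives
$$\|\mathcal V\|_q\le\exp\Big(Cq\sum_u(u+1)(u+2)2^{1-u}j\Big)\le C_q^{\,j}.$$

For $f\in H^1$, the trace and Poincaré inequalities in $W^{1,1}$ give
$$|f(\partial D_i')-f(\partial E_i)|\le C\rho_i^{-1}\int_{D_i'}|\nabla f|.$$
The $A_i$ are distinct, so the $D_i'$ of a given radius have bounded overlap. Summing a geometric series, we get $(\sum_i\rho_i^{-1}1_{D_i'})^2\le C\sum_i\rho_i^{-2}1_{D_i'}$, whose integral is at most $Cj$. By Cauchy–Schwarz, the linear functional defining $\Xi'$ has norm at most $C\sqrt j$ on the Cameron–Martin space. So $\operatorname{Var}\Xi'\le Cj$, and the claim follows.

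*Step 3: $\|\mathcal Ue^{\Xi}\|_{p'}\le C^j2^{p'\gamma^2L/2}$ for fixed $1<p'<4/\gamma^2$.* Let
$$f_i(x)=\operatorname{Cov}\big(Y(\partial D_i)-Y(\partial D_i'),\,Y(x)\big).$$
This function is continuous, constant on $D_i$, and constant outside $D_i'$. In between it equals $-\gamma^2\log|\zeta|+\text{const}$, where $\zeta$ is the unit-disc coordinate of $D_i'$. Thus $|\nabla f_i(x)|\le C/|x-y_i|$, and the $i$-th term of $\Xi$ has variance $\gamma^2L_i\log2+O(1)$. We claim that for every $l$
$$\sum_{i<l}\operatorname{osc}_{D_l'}f_i\le C.\tag{5}$$

Indeed, the radius of $D_l'$ is at most $|y_i-y_l|/4$, so the $i$-th term is at most $C\rho_l/|y_i-y_l|$. It vanishes unless $D_i'$ meets $D_l'$, which forces $R_i\ge|y_i-y_l|$. Among such $i$, the points $y_i$ with $|y_i-y_l|\in[2^b\rho_l,2^{b+1}\rho_l)$ are $2^b\rho_l$-separated, so their number is bounded. Summing over $b\ge0$ proves (5).

For $i<l$, the covariance of the $i$-th and $l$-th terms of $\Xi$ is $f_i(\partial D_l)-f_i(\partial D_l')$. So (5) gives
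$$\operatorname{Var}\Xi\le\gamma^2L\log2+Cj.$$

Put $f=\sum_if_i$. For $i>l$, both $D_i'$ and $D_l$ have radius at most $|y_i-y_l|/4$, so they are disjoint. Thus $f_i$ is constant on $D_l$ for all $i\ge l$, and (5) gives $\sum_l\operatorname{osc}_{D_l}f\le Cj$. Hence $\mathcal U(Y+p'f)\le C^j\,\mathcal U(Y)$. By the Cameron–Martin formula and Lemma 5,
$$\mathbb E\big[\mathcal U^{p'}e^{p'\Xi}\big]=e^{p'^2\operatorname{Var}\Xi/2}\,\mathbb E\big[\mathcal U(Y+p'f)^{p'}\big]\le C^j2^{p'^2\gamma^2L/2}.$$

*Step 4: conclusion.* Let $1<p<p'<\min(2,4/\gamma^2)$. By (4), Steps 2 and 3, and Hölder's inequality,
$$\mathbb E\prod_i\big(j\,m(B_i)\big)^p\le C^j\,2^{-p(\gamma Q-p'\gamma^2/2)L}.$$
We have
$$p(\gamma Q-p\gamma^2/2)=2+(p-1)(2-p\gamma^2/2)>2,$$
so the rate exceeds $2$ when $p'$ is close to $p$. Finally, the $B_i$ are disjoint, so $\prod_ij\,m(B_i)\le1$. We may therefore replace the power $p$ by $2$. ∎

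### 3.3 Proof of Proposition 4

We use the bound
$$\binom ab\le(1+\varepsilon)^a\varepsilon^{-b}\qquad(\varepsilon>0).\tag{6}$$

Let $d\ge0$ be an integer, to be chosen below. By (3), the probability that some sample point lies in $B(Z,2^{-d})$ is at most $Cne^{-cd}$. Suppose that no sample point lies there and that $|\mathcal T_n|\ge\ell$. Choose $\ell$ cells of $\mathcal T_n$.

Call a chosen cell $I$ *far* if $\operatorname{dist}(x_I,Z)\ge\Lambda r_I$. Apply greedy selection to the far cells, with the balls $B(x_I,\Lambda r_I)$, and order the selected cells so that they form an admissible sequence $I_1,\dots,I_j$. Each $B_i$ contains two sample points. Hence $j\le n$ and $\operatorname{dist}(y_i,Z)\ge2^{-d-1}$.

Call a cell $J$

- a *slot of $Z$* if $r_J\ge2^{-d}/(4\Lambda)$ and $\operatorname{dist}(x_J,Z)\le3\Lambda r_J$;
- a *slot of $i$* if $r_i\le r_J\le\rho_i$ and $|x_J-y_i|\le3\Lambda r_J$.

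Counted with multiplicity, there are at most $C_1(L+n+d)$ slots, where $C_1$ is a fixed constant.

*Every chosen cell $I$ is a slot.* Write $r=r_I$. If $I$ is not far, some sample point lies within $(\Lambda+12)r$ of $Z$, so $I$ is a slot of $Z$.

If $I$ is far, greedy selection gives an index $i$ with $r_i\le r$ and $|x_I-y_i|<2\Lambda r$. If $R_i\ge\Lambda r$, then $I$ is a slot of $i$. Otherwise let $i_0\le i$ be the first index with $R_{i_0}<\Lambda r$. Then $y_i$ is within $\Lambda r$ of $Z$ or of some $y_l$ with $l<i_0$. In the first case $\Lambda r\ge2^{-d-1}$, and $I$ is a slot of $Z$. In the second case $\rho_l\ge r$ and $\Lambda r_l\le|y_l-y_i|<\Lambda r$, so $I$ is a slot of $l$.

It follows that $\ell\le C_1(L+n+d)$. Choose $d=\lfloor\ell/(2C_1)\rfloor$. Then
$$L\ge\frac\ell{2C_1}-n,\qquad d\le L+n.\tag{7}$$
The proposition is trivial for $\ell\le2C_1n$, so we may assume $L\ge1$ and $j\ge1$.

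*Each $A_i$ is a slot of $Z$ or of some $l<i$.* If $R_i=|y_i-y_l|$ with $l<i$, then $r_l\le\rho_i\le\rho_l$ and $|x_{A_i}-y_l|\le\rho_i+2\Lambda\rho_i$. So $A_i$ is a slot of $l$. If $R_i=\operatorname{dist}(y_i,Z)$, then $2\Lambda\rho_i>2^{-d-1}$, and $A_i$ is a slot of $Z$.

*Counting.* We encode the set of pairs $\{(A_i,I_i)\}$ as follows. Start with the list of slots of $Z$, in a fixed order, and go through it. For each entry, record one bit saying whether it is an $A_i$ not yet found. If it is, record $L_i$ and the position of $I_i$ inside $A_i$, and append the slots of $i$ to the list.

By the previous paragraph every pair is found, and the record determines the set of pairs. By (7) there are at most $\lceil2C_1\rceil(L+n)$ bits, of which $j$ are ones. So, for given $j$ and $L$, the number of possible sets is at most
$$\binom{\lceil2C_1\rceil(L+n)}{j}\binom{L+j}{j}4^L\le C_\varepsilon^{\,n}e^{\varepsilon L}4^L$$
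for any $\varepsilon>0$, by (6).

*Union bound.* For each such set, the probability that every $B_i$ contains two sample points is at most
$$n^{2j}\,\mathbb E\prod_im(B_i)^2\le e^{2n}\,\mathbb E\prod_i\big(j\,m(B_i)\big)^2\le C^n2^{-(2+c)L}.$$
Here we used $(n/j)^j\le e^n$ and Lemma 7. Take $\varepsilon$ small, and sum over $j\le n$ and over $L$ satisfying (7). The total is at most $C^ne^{-c\ell}$. The probability $Cne^{-cd}$ excluded at the start satisfies a bound of the same form. ∎

## 4. Proof of Theorem 3

By (2), there are $\sigma>0$ and $q_0>1$ such that $F=M(\Sigma)^{-s}$ is bounded in $L^{q_0}$ for complex $s$ with $|s-s_0|<\sigma$. All estimates below are uniform in such $s$. Let $\|K\|,\|H_a\|<\delta$, where $\delta\le\sigma$ will be taken small.

### 4.1 Splitting the perturbation

Take a smooth function $\chi:[0,\infty)\to[0,1]$ that equals $1$ near $0$ and is supported in $[0,r_0)$. Put $\chi_0=1$ and $\chi_n(x,y)=\chi(2^n|x-y|)$ for $n\ge1$. Then
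$$K=\tau\log2\sum_{n\ge0}\chi_n+B,\qquad B\in\mathcal B,\quad\|B\|\le C\delta .$$
Define $K_n=(\tau\log2)\chi_n+B(\chi_n-\chi_{n+1})$. Off the diagonal, $K=\sum_nK_n$. The kernel $K_n$ is supported in $\{|x-y|\le2^{-n}\}$, and $|\nabla^kK_n|\le C\delta2^{nk}$ for $k\le12$. Define $(H_a)_n$ in the same way.

For each generation, take a smooth partition of unity $(\theta_I)$, with $\theta_I$ supported in $B(x_I,2r_I)$ and $|\nabla^k\theta_I|\le C_kr_I^{-k}$. For $I$ of generation $n$, put
$$K_I(x,y)=\theta_I(x)K_n(x,y),\qquad h_I=\sum_{a:\,z_a\in I}(H_a)_n(\cdot,z_a).$$
These depend linearly on $(K,H)$.

Let $I^*=B(x_I,4r_I)$. An *$I$-bump* is a real $C^2$ function $f$, supported in $I^*$, with $|\nabla^kf|\le r_I^{-k}$ for $k\le2$. The real and imaginary parts of $h_I$ are $C\delta$ times $I$-bumps. A product of two $I$-bumps is $4$ times an $I$-bump. Moreover,
$$K_I=\sum_\lambda a_\lambda\,f_\lambda\otimes f_\lambda',\qquad\sum_\lambda|a_\lambda|\le C\delta,\tag{8}$$
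with $I$-bumps $f_\lambda,f'_\lambda$.

To see (8), localise to boundedly many charts, rescale to unit size, expand in a Fourier series in four variables, and multiply by cutoffs supported in $I^*$. The coefficients are $O(\delta(1+|\lambda|)^{-12})$, and normalising the two factors in $C^2$ costs $C(1+|\lambda|)^4$. The product is summable over $\lambda\in\mathbb Z^4$.

### 4.2 Integration by parts

Let $\mathcal F$ be the span of the functionals
$$M(\Sigma)^{-s-n}\int\psi\,dM^{\otimes n},\qquad n\ge0,\quad\psi\in C(\Sigma^n).$$
Each of them is bounded by a constant times $|F|$. For continuous $f$, put $\partial_f\Psi=\frac d{d\varepsilon}\big|_{\varepsilon=0}\Psi(e^{\varepsilon f}M)$. For a bump $f$, this is the derivative along the shift $Y\mapsto Y+\varepsilon f$. These operators commute and preserve $\mathcal F$. So do the operators
$$\mathsf D_I=\frac12\sum_\lambda a_\lambda\big(\partial_{f_\lambda}\partial_{f'_\lambda}-\partial_{f_\lambda f'_\lambda}\big)+\partial_{h_I}.$$
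The kernels $\psi$ produced by $\mathsf D_I$ depend only on $(K_I,h_I)$, linearly and continuously, and not on the decomposition (8). For a function $\phi$ of the total mass,
$$\mathsf D_I\,\phi(M(\Sigma))=\frac12\phi''(M(\Sigma))\iint K_I\,dM\,dM+\phi'(M(\Sigma))\int h_I\,dM.\tag{9}$$

A *multi-index* $\kappa$ is a finitely supported map from cells to nonnegative integers. We write $|\kappa|=\sum_I\kappa_I$, $\kappa!=\prod_I\kappa_I!$ and $\mathsf D^\kappa=\prod_I\mathsf D_I^{\kappa_I}$.

**Lemma 8.** *There are $\sigma(Y)$-measurable random variables $P_\kappa$, with $\|P_\kappa\|_q\le(C_q\delta)^{|\kappa|}$ for all $q<\infty$, such that*
$$\mathbb E[\mathsf D^\kappa\Psi]/\kappa!=\mathbb E[P_\kappa\Psi].$$
*This holds for all $\Psi\in\mathcal F$, and for $\Psi=e^{iY(\phi)}$ with $\phi$ real and smooth.*

*Proof.* Let $\xi(f)$ be the Paley–Wiener integral of $f\in H^1$. Differentiating the Cameron–Martin formula gives
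$$\mathbb E[\partial_{f_1}\cdots\partial_{f_l}\Psi]=\mathbb E\big[\Psi\,{:}\xi(f_1)\cdots\xi(f_l){:}\big],$$
where the colons denote the Wick product.

Put $k=|\kappa|$. The operator $\mathsf D^\kappa$ is a combination of such monomials, with coefficients of total modulus at most $(C\delta)^k$. In each monomial, $f_i$ is an $I_i$-bump and each cell $I$ occurs $l_I\le2\kappa_I$ times. The degree is at most $2k$. By hypercontractivity, it therefore suffices to bound the $L^2$ norm of each Wick product by $C^k\kappa!$.

The square of that norm is the permanent of the matrix $(\langle f_i,f_{i'}\rangle_{\rm CM})$. Let $f$ be an $I$-bump and $f'$ a $J$-bump. Moving both derivatives onto the bump of larger size gives
$$|\langle f,f'\rangle_{\rm CM}|\le\beta(I,J):=C\Big(\frac{r_I\wedge r_J}{r_I\vee r_J}\Big)^21_{I^*\cap J^*\ne\emptyset}+Cr_I^2r_J^2 .$$
For $b\ge0$, the number of cells $J$ with $J^*\cap I^*\neq\emptyset$ is $O(1)$ at size $2^br_I$ and $O(4^b)$ at size $2^{-b}r_I$. Also $\sum_Jr_J^3<\infty$. Hence
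$$\sup_I\sum_J\beta(I,J)\,r_J/r_I\le C.$$
For every permutation $\pi$,
$$\prod_i\beta(I_i,I_{\pi i})=\prod_Il_I^{\,l_I}\cdot\prod_i\frac{\beta(I_i,I_{\pi i})\,r_{I_{\pi i}}}{r_{I_i}\,l_{I_{\pi i}}}.$$
Summing the right side over all maps $\pi$, rather than only permutations, bounds the permanent by $C^l\prod_Il_I^{\,l_I}$. Its square root is at most $C^k\prod_I(2\kappa_I)^{\kappa_I}\le(2eC)^k\kappa!$. ∎

### 4.3 Summing over all cells

**Lemma 9.** *For $k\ge1$,* $\ \sum_{|\kappa|=k}|\mathbb E[\mathsf D^\kappa F]|/\kappa!\le(C\delta)^k$.

*Proof.* Fix $\kappa$ with $|\kappa|=k$, and let $S$ be its support. Greedy selection with the balls $I^*$ gives a subset $S'\subset S$, with $j\le k$ elements, such that:

- the balls $I^*$, $I\in S'$, are disjoint;
- for every $J\in S$, the ball $B(x_J,12r_J)$ contains $I^*$ for some $I\in S'$.

Put $\kappa'=\kappa-1_{S'}$, $\Psi=\prod_{I\in S'}\mathsf D_IF$ and $\phi(x)=x^{-s}$. By (9) and disjointness,
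$$\Psi=\sum_{\nu\in\{1,2\}^{S'}}\phi^{(|\nu|)}(M(\Sigma))\prod_{\nu_I=2}\frac12\iint K_I\,dM\,dM\prod_{\nu_I=1}\int h_I\,dM .$$
A term vanishes unless every cell with $\nu_I=1$ contains a point of $Z$. Since $|\phi^{(n)}(x)|\le(1+|s|)^nn!\,|\phi(x)|\,x^{-n}$, each term has modulus at most
$$(C\delta)^j\,|F|\cdot|\nu|!\prod_{I\in S'}\frac{m(I^*)^{\nu_I}}{\nu_I!}.$$

The last factor is a multinomial probability. It is the probability, given $Y$, that exactly $\nu_I$ of the first $|\nu|\le2k$ sample points lie in $I^*$ for each $I\in S'$. For a nonvanishing term, this event implies $S\subset\mathcal T$, where $\mathcal T=\mathcal T_{2k}$. Hence
$$|\Psi|\le(C\delta)^j\,|F|\;\mathbb P(S\subset\mathcal T\mid Y).$$

Apply Lemma 8 to $\kappa'$ and $\Psi$, and use $\kappa'!\le\kappa!$. With $X_\kappa=(C\delta)^j|P_{\kappa'}|$ we obtain
$$\frac{|\mathbb E[\mathsf D^\kappa F]|}{\kappa!}\le\mathbb E\big[|F|\,X_\kappa\,1_{\operatorname{supp}\kappa\subset\mathcal T}\big],\qquad\|X_\kappa\|_q\le(C_q\delta)^k.\tag{10}$$

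By Proposition 4, $\mathcal T$ is almost surely finite. We sum (10) over $\kappa$, splitting according to $\ell=|\mathcal T|$.

On the event $|\mathcal T|=\ell$, at most $\binom{\ell+k}k\le C_\varepsilon^{\,k}e^{\varepsilon\ell}$ multi-indices contribute, by (6). All of them belong to the deterministic set $\mathcal S_\ell$ of multi-indices of length $k$ supported in some parent-closed set of $\ell$ cells. There are at most $C^\ell$ such sets of cells, because each is determined by its roots and by four bits per cell. So $|\mathcal S_\ell|\le C_2^{\ell+k}$, and
$$\Big\|\max_{\kappa\in\mathcal S_\ell}X_\kappa\Big\|_q\le C_2^{(\ell+k)/q}(C_q\delta)^k .$$

Put $\vartheta=\frac12(1-1/q_0)$ and take $q\ge1/\vartheta$. By Hölder's inequality and Proposition 4, the sum over $\kappa$ is at most
$$\sum_{\ell\ge1}C_\varepsilon^{\,k}e^{\varepsilon\ell}\,\|F\|_{q_0}\;C_2^{(\ell+k)/q}(C_q\delta)^k\,\big(C^{2k}e^{-c\ell}\big)^{\vartheta}.$$
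Fix $q$ and $\varepsilon$ so that $\varepsilon+q^{-1}\log C_2<c\vartheta$. The series in $\ell$ then converges, and the lemma follows. ∎

Take $\delta$ so small that $C\delta\le1/2$ in Lemma 9, and $C_{q}\delta\le1/2$ in Lemma 8 for the exponent $q=q_0'$ conjugate to $q_0$. Define
$$\Phi(K,H,s)=\sum_\kappa\frac{\mathbb E[\mathsf D^\kappa F]}{\kappa!}.$$
Let $\Phi_n$ be the same sum restricted to cells of generation at most $n$.

Each term is a continuous polynomial in $(K,H)$ and is holomorphic in $s$. The sum $\Phi_n$ involves finitely many cells, so it converges uniformly by Lemma 8 and is holomorphic. By Lemma 9, the $\Phi_n$ are uniformly bounded and converge pointwise to $\Phi$. By Vitali's theorem, $\Phi$ is holomorphic on complex lines. Being bounded, it is holomorphic.

### 4.4 Identifying the sum

Now let $K,H_a,s$ be real, with $K$ symmetric. Put
$$K^{(n)}=\sum_{l\le n}K_l,\qquad\Theta_n=\Theta_0+K^{(n)},\qquad h^{(n)}=\sum_{r_I\ge2^{-n}}h_I\qquad(n\ge1).$$

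*Finitely many scales.* Let $\varrho=\sum_\kappa P_\kappa$, summed over multi-indices supported in generations at most $n$. This series converges in $L^{q_0'}$, and $\Phi_n=\mathbb E[\varrho F]$.

The operator $\mathsf D_I$ multiplies $e^{iY(\phi)}$ by the scalar
$$-\tfrac12K_I(\phi,\phi)+i\int\phi(x)\big(h_I(x)-\tfrac12K_I(x,x)\big)dv_g(x).$$
With $u(x)=h^{(n)}(x)-\frac12K^{(n)}(x,x)$, Lemma 8 therefore gives
$$\mathbb E\big[\varrho\,e^{iY(\phi)}\big]=\exp\Big(i\int\phi u\,dv_g-\tfrac12\Theta_n(\phi,\phi)\Big).$$
The left side is bounded in $\phi$, so $\Theta_n$ is positive semidefinite. By uniqueness of Fourier transforms, $\varrho\,\mathbb P$ is a probability measure under which $Y-u$ is a centred Gaussian field with covariance $\Theta_n$.

The regularised measures that define $M_0$ also converge in probability under $\varrho\,\mathbb P$. Since $u$ and $K^{(n)}$ are continuous, comparing normalisations shows that $M_0$ is $e^{h^{(n)}}$ times the chaos of $Y-u$. Thus
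$$\Phi_n(K,H,s)=\mathbb E[\mathcal M_n^{-s}],\qquad\mathcal M_n:=M_{\Theta_n}\big(we^{h^{(n)}}\big),\tag{11}$$
for all real $s$ with $|s-s_0|<\sigma$.

*The limit.* We have $|K^{(n)}|\le C\delta(1-\log|x-y|)$, and $K^{(n)}=K$ where $|x-y|>2^{-n}$. So $\Theta_n\to\Theta:=\Theta_0+K$ in $L^2(\Sigma^2)$. Hence $\Theta$ is a covariance, and $\Theta_n^{1/2}\to\Theta^{1/2}$ in operator norm. Realise all the fields by applying these square roots to one white noise.

With $\gamma_\pm^2=\gamma^2\pm C\delta$, we have, uniformly in $n$,
$$\gamma_-^2(G_g+1)-C\le\Theta_n\le\gamma_+^2(G_g+1)+C,\qquad we^{h^{(n)}}\le C\prod_a|x-z_a|^{-\gamma\alpha_a-C\delta}.$$
Decrease $\delta$ so that $0<\gamma_-<\gamma_+<2$ and $\gamma\alpha_a+C\delta<2+\gamma_-^2/2$ for all $a$.

By (F1) and (F2), the masses $M_{\Theta_n}(1)$ are bounded in $L^p$ for some $p>1$. So (F3) applies. Outside $B(Z,2^{-d})$, the function $we^h$ is bounded and $h^{(n)}=h$ for $n>d$. Hence this part of $\mathcal M_n$ converges in $L^1$ to the corresponding part of $\mathcal M:=M_\Theta(we^h)$.

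Now apply (F2), and (2) with the parameter $\gamma_-$. For a small $p>0$, the part of $\mathcal M_n$ coming from $B(Z,2^{-d})$ has $p$-th moment at most $Ce^{-cd}$, uniformly in $n$. By Fatou's lemma the same holds for $\mathcal M$. Therefore $\mathcal M_n\to\mathcal M$ in probability.

Finally, apply (11) with $(1+\varepsilon)s$ in place of $s$, for a small $\varepsilon>0$. The $\Phi_n$ are uniformly bounded, so $\mathcal M_n^{-s}$ is bounded in $L^{1+\varepsilon}$ and is uniformly integrable. Letting $n\to\infty$ in (11) gives $\Phi=\mathbb E[\mathcal M^{-s}]$. This proves Theorem 3. ∎

## 5. Proofs of Theorem 1 and Corollary 2

We work near $t=0$ and write $G_t$, $\Delta_t$, and so on, for the objects attached to $g_t$. Let $\Pi_t$ be the $v_{g_t}$-mean.

**Lemma 10.** *Near $t=0$, the map $t\mapsto G_t$ is real analytic with values in $\mathcal K$, and $t\mapsto W_t$, $t\mapsto U_t$ are real analytic with values in $C^{12}(\Sigma)$. The function $t\mapsto\log\det'\Delta_t$ is real analytic.*

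*Proof.* Cover $\Sigma$ by finitely many discs, indexed by $\beta$, each with a $g_0$-conformal coordinate $\zeta$ defined on a slightly larger disc. In such a coordinate, $g_t$ is a multiple of $|d\zeta+\nu_t\,d\bar\zeta|^2$, where $\nu_0=0$ and $\nu_t$ is analytic in $t$ with values in any fixed $C^k$. Multiply $\nu_t$ by a cutoff equal to $1$ on the smaller disc. Following Ahlfors and Bers [AB], put
$$\zeta_t=\zeta+u_t,\qquad u_t=\mathsf C(1-\nu_t\mathsf S)^{-1}\nu_t,$$
where $\mathsf C$ and $\mathsf S$ are the Cauchy and Beurling transforms.

The operator $\mathsf S$ is an isometry of the algebra $H^{40}(\mathbb C)$, so the Neumann series converges there for small $t$. Thus $u_t$ is analytic in $t$ with values in $C^{38}$ on the disc, $u_0=0$, and $\zeta_t$ is a $g_t$-conformal coordinate. We have
$$\log|\zeta_t(x)-\zeta_t(y)|=\log|\zeta(x)-\zeta(y)|+\operatorname{Re}\log\Big(1+\frac{u_t(x)-u_t(y)}{\zeta(x)-\zeta(y)}\Big).$$
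The quotient is linear in $u_t$, and its norm in the local version of the Banach algebra $\mathcal B$ is at most $C\|u_t\|_{C^{12}}$. So the last term is analytic in $t$ with values in that algebra.

Let $(\theta_\beta)$ be a partition of unity subordinate to the discs. Let $\tilde\theta_\beta$ be a cutoff supported in the same disc and equal to $1$ near $\operatorname{supp}\theta_\beta$. Then the parametrix
$$\mathcal P_t(x,y)=-\sum_\beta\tilde\theta_\beta(x)\theta_\beta(y)\log|\zeta_t^\beta(x)-\zeta_t^\beta(y)|$$
is analytic in $t$ with values in $\mathcal K$. It satisfies $\Delta_t\mathcal P_t(\cdot,y)=2\pi\delta_y+E_t(\cdot,y)$, where $E_t$ vanishes near the diagonal and is analytic in $t$ with values in $C^{30}(\Sigma^2)$. Therefore
$$(G_t-\mathcal P_t)(\cdot,y)=-(\Delta_t+\Pi_t)^{-1}\Big[\frac{2\pi}{v_{g_t}(\Sigma)}+E_t(\cdot,y)+\Pi_t\mathcal P_t(\cdot,y)\Big].$$

The last term in the bracket is analytic in $t$ with values in $C^{12}$ functions of $y$. To see this, substitute $\zeta(x)=\zeta(y)+v$ in the integral and note that the $y$-derivatives of the quotient above are bounded uniformly in $v$. The inverse $(\Delta_t+\Pi_t)^{-1}:H^{14}\to H^{16}\subset C^{12}$ is also analytic in $t$. Hence $G_t-\mathcal P_t$ is analytic with values in $C^{12}(\Sigma^2)\subset\mathcal K$. This proves the claim for $G_t$.

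The claims for $W_t$ and $U_t$ follow from
$$W_t(y)=(G_t-\mathcal P_t)(y,y)+\frac12\sum_\beta\theta_\beta(y)\log\frac{g_t}{|d\zeta_t^\beta|^2}(y),\qquad U_t=\frac12(\Delta_t+\Pi_t)^{-1}(R_t-\Pi_tR_t).$$

The claim about the determinant is classical. For small complex $t$, the operators $\Delta_t$ form a holomorphic elliptic family, with simple eigenvalue $0$ and the rest of the spectrum in a sector of $\{\operatorname{Re}\lambda>c\}$. By Seeley's parametrix construction [Se], the heat trace $\operatorname{Tr}e^{-r\Delta_t}$ equals $a_0(t)/r+a_1(t)+O(r^{1/2})$ as $r\to0$. It equals $1+O(e^{-cr})$ as $r\to\infty$. All terms are holomorphic in $t$, with locally uniform errors. Taking the Mellin transform shows that $\log\det'\Delta_t$ is holomorphic. ∎

**Proof of Theorem 1(a).** If $N=0$, add a point of weight $0$. This changes neither $\mathcal C_g$ nor $p_*$. Fix $(\gamma_0,\alpha^0)\in\mathcal A$. By Lemma 10, all factors in (1) other than the expectation are real analytic.

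Adding an independent standard Gaussian constant to the free field changes the covariance $\gamma^2G_t$ into $\gamma^2(G_t+1)$. It multiplies the expectation by $e^{\gamma^2s(s+1)/2}$, which is analytic. So we may work with the latter covariance. Put
$$e_{\gamma,t}=-\gamma QU_t+\tfrac{\gamma^2}2W_t+\log(dv_{g_t}/dv_{g_0}).$$
Apply Theorem 3 with the data $g_0,\gamma_0,\alpha^0$, the corresponding value $s_0$, and $w=\exp(\gamma_0\sum_a\alpha_a^0G_0(\cdot,z_a)+e_{\gamma_0,0})$. Take
$$K=\gamma^2(G_t+1)-\gamma_0^2(G_0+1),$$
$$H_a(x,y)=\gamma\alpha_aG_t(x,y)-\gamma_0\alpha_a^0G_0(x,y)+\tfrac1N\big(e_{\gamma,t}(x)-e_{\gamma_0,0}(x)\big).$$
By Lemma 10, $(K,H,s)$ is a real analytic function of $(\gamma,\alpha,t)$, equal to $(0,0,s_0)$ at the base point. Near that point the expectation equals $\Phi(K,H,s)$, so it is real analytic. ∎

**Proof of Theorem 1(b).** Work in disjoint charts around the base points $z_a^0$. Let $\theta_a$ be a smooth function with compact support in the $a$-th chart and $\theta_a(z_a^0)=1$. Put $\psi_z(x)=x+(z_a-z_a^0)\theta_a(x)$ in that chart, and $\psi_z(x)=x$ outside the charts.

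For $z$ near $z^0$, this is a diffeomorphism sending $z_a^0$ to $z_a$. Since $g_t(x)$ is jointly analytic near the support of each $\theta_a$, the metrics $\psi_z^*g_t$ form an analytic family in $(t,z)$. Formula (1) is intrinsic, so
$$\mathcal C_{g_t}(\gamma,\alpha,z)=\mathcal C_{\psi_z^*g_t}(\gamma,\alpha,z^0).$$
Now apply (a). ∎

**Proof of Corollary 2.** The metrics with $g_t^{-1}=g^{-1}+tf$ form an analytic family, so (i) follows from Theorem 1(a).

For (ii), fix $\gamma$. The set of $\alpha$ with $(\gamma,\alpha)\in\mathcal A$ is open and convex. On the sphere it is nonempty only for $N\ge3$, and it then meets the Seiberg region. Each smeared Ward identity is a linear relation between finitely many $t$- and $z$-derivatives of the correlation function, with coefficients polynomial in $\alpha$. By Theorem 1 and the identity theorem, it extends from the Seiberg region to the whole convex set.

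For a BPZ equation, apply the same argument on the convex slice where the degenerate weight is fixed. If this slice misses the Seiberg region, first add enough extra insertions for it to meet that region. Then set their weights to $0$, which removes them from both the correlation function and the equation. ∎
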